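# The classification of pseudo H-type Lie algebras by one trace computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof of the Furutani–Markina classification of pseudo H-type Lie algebras. In a suitable Euclidean inner product, the bracket is given by two commuting families of anticommuting complex structures. These generate a finite group whose character is determined by the dimension and one signature. The classification follows for all $(r,s)$ and all admissible modules at once.

## 1. Introduction

Let $Z=\mathbb R^{r,s}$, with $n=r+s\ge1$ and $q(z)=\langle z,z\rangle$. An *admissible module* is a nonzero finite-dimensional real vector space $U$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ and a linear map $J\colon Z\to\operatorname{End}U$ such that
$$J_z^2=-q(z),\qquad J_z^*=-J_z .$$
A star always denotes the adjoint for the forms $\langle\cdot,\cdot\rangle$. The *pseudo H-type algebra* $\mathcal N_{r,s}(U)$ is $U\oplus Z$, with $Z$ central and with $[x,y]\in Z$ defined by
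$$\langle z,[x,y]\rangle=\langle J_zx,y\rangle\qquad(x,y\in U,\ z\in Z).$$
An admissible module is *minimal* if it has the least possible dimension, which we denote by $d(r,s)$.

### Previous work

These algebras were introduced by Kaplan [10] for $s=0$ and by Ciatti [2] in general. Autenried, Furutani and Markina [1] obtained a partial classification. Furutani and Markina completed it for minimal modules in [6] and for arbitrary modules in [7].

Their proofs choose systems of commuting involutions for a list of basic signatures. They construct or exclude isomorphisms on the common eigenspaces, case by case, and extend the results by Bott periodicity. Later work such as [8] quotes these results, and I know of no other proof of the full classification.

### The invariant

Let $e=(e_1,\dots,e_n)$ be an orthonormal basis of $Z$, in any order. Put
$$\varepsilon_i=q(e_i),\qquad P=\{i:\varepsilon_i=1\},\qquad Q=\{i:\varepsilon_i=-1\}.$$
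The operators $J_i=J_{e_i}$ anticommute pairwise. For $I\subset\{1,\dots,n\}$, let $J_I$ be the product of the $J_i$, $i\in I$, in increasing order. If $|I|=k$, then $J_I^*=(-1)^{k(k+1)/2}J_I$. In particular, $J_I$ is self-adjoint when $k\equiv3\pmod4$.

For self-adjoint $T$, let $\operatorname{sig}T$ be the number of positive squares minus the number of negative squares of the form $\langle Tx,y\rangle$. Define
$$\sigma(U,e)=\begin{cases}\operatorname{sig}J_P&\text{if } r\equiv3\pmod 4,\\ 0&\text{otherwise,}\end{cases}\qquad\quad \tau(U)=|\sigma(U,e)|.$$
Lemma 3 shows that $\tau(U)$ does not depend on $e$.

### Results

**Theorem 1.** *Let $U$ and $U'$ be admissible modules over $Z=\mathbb R^{r,s}$ and $Z'=\mathbb R^{r',s'}$.*

**(a)** *The isomorphisms $\mathcal N_{r,s}(U)\to\mathcal N_{r',s'}(U')$ are the maps $x+z\mapsto Ax+Bx+Cz$, where $B\colon U\to Z'$ is any linear map and $A\colon U\to U'$, $C\colon Z\to Z'$ are linear bijections with*
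$$A^*J'_wA=J_{C^*w}\qquad(w\in Z').\tag{1}$$
*After composing with a dilation $x+z\mapsto tx+t^2z$, we have $|\det AA^*|=1$ and $CC^*=\lambda\,\mathrm{Id}$ with $\lambda=\pm1$. We call $\lambda$ the sign of the isomorphism.*

**(b)** *An isomorphism of sign $+1$ exists if and only if*
$$(r',s')=(r,s),\qquad \dim U=\dim U',\qquad \tau(U)=\tau(U').$$

**(c)** *An isomorphism of sign $-1$ exists if and only if*
$$(r',s')=(s,r),\qquad \dim U=\dim U',\qquad \tau(U)=\tau(U')=0.$$

For minimal modules this gives the classification of [6].

**Theorem 2.**

**(a)** *All minimal admissible modules over $\mathbb R^{r,s}$ give the same Lie algebra $\mathcal N_{r,s}$, up to isomorphism.*

**(b)** *An isomorphism $\mathcal N_{r,s}\to\mathcal N_{s,r}$ of sign $-1$ exists if and only if $d(r,s)=d(s,r)$ and neither $r$ nor $s$ is $3$ modulo $4$. Explicitly, either $r\equiv s\pmod 8$ and $r\not\equiv3\pmod4$, or $\{r,s\}$ reduces modulo $8$ to one of*
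$$\{0,1\},\ \{0,2\},\ \{0,4\},\ \{1,5\},\ \{1,6\},\ \{2,5\},\ \{2,6\},\ \{4,5\},\ \{4,6\}.$$
*For $r\ne s$ this is the criterion for $\mathcal N_{r,s}\cong\mathcal N_{s,r}$, and there are no other isomorphisms between algebras of different signatures. For $r=s$ it is the criterion for an automorphism with $CC^*=-\mathrm{Id}$.*

**(c)** *Suppose $d(r,s)<d(s,r)$. Then $d(s,r)=2d(r,s)$. For any minimal admissible modules $V_1,V_2$ over $\mathbb R^{r,s}$,*
$$\mathcal N_{s,r}\cong\mathcal N_{r,s}(V_1\oplus V_2),$$
*after negating the form on $V_2$ if necessary. Both signs of this form work if $r\not\equiv3\pmod4$, and exactly one works otherwise.*

**(d)** *The conditions in (b) and (c) are unchanged when $(8,0)$, $(0,8)$ or $(4,4)$ is added to $(r,s)$.*

### What is new

The classification is due to Furutani and Markina. The contribution here is the proof. Theorem 1 is proved without periodicity, low-dimensional cases, explicit matrices or the structure theory of Clifford algebras. Besides linear algebra, it uses two textbook facts:

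- The group $O(r,s)$ is generated by reflections (Cartan–Dieudonné; [11, Ch. I, §2]).
- Real representations of a finite group with equal characters are equivalent [13, §12.1].

The standard table of real Clifford algebras is used only afterwards, to compute $d(r,s)$. No result of [1, 2, 6, 7] is assumed.

The ingredients have precedents.

- Studying anticommuting matrices through a finite group goes back to Eckmann [4].
- The absolute trace of a volume element is the invariant of Clifford systems used by Ferus, Karcher and Münzner [5].
- The form $\langle J_Px,y\rangle$ for $r\equiv3\pmod4$ appears in Cortés's treatment of extended Poincaré algebras [3].
- Two commuting Clifford families of symmetric matrices occur in the work of Sato and Kogiso on quadratic maps [12].
- The determinant argument for Theorem 1(a) shortens the one in [6], and the alternating products in (5) are a form of the product identities used there.

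## 2. Proof of Theorem 1

**Lemma 3.** *The number $\tau(U)$ does not depend on $e$. If $s\equiv3\pmod4$, then $\operatorname{sig}J_Q=0$.*

*Proof.* Reordering $e$ changes $J_P$ at most by a sign. By Cartan–Dieudonné, it remains to replace $e$ by $\rho e$, where $\rho$ is the reflection along a vector $z$ with $q(z)=\pm1$. We have
$$J_{\rho w}=-J_z^{-1}J_wJ_z,$$
as one checks for $w=z$ and for $w\perp z$. Since $J_z^{-1}=\pm J_z^*$, the operator $J_P$ is replaced by $\pm J_z^*J_PJ_z$. This preserves the absolute value of the signature.

Now let $s\equiv3\pmod4$ and $j\in Q$. Then $J_j$ commutes with $J_Q$, and $J_j^*J_j=-1$. Hence $J_j^*J_QJ_j=-J_Q$, so $\operatorname{sig}J_Q=-\operatorname{sig}J_Q$. ∎

**Lemma 4 (Euclidean form).** *Given $U$ and $e$, there are a positive definite inner product $(\cdot,\cdot)$ on $U$ and operators $\eta,S_1,\dots,S_n$, orthogonal for it, such that*
$$\langle x,y\rangle=(\eta x,y),\qquad \langle J_ix,y\rangle=(S_ix,y),\tag{2}$$
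$$S_i^2=-1,\qquad S_iS_j=-\varepsilon_i\varepsilon_jS_jS_i\quad(i\neq j),\tag{3}$$
$$\eta^2=1,\qquad \eta S_i=\varepsilon_iS_i\eta.\tag{4}$$

*Proof.* The $J_i$ generate a finite group. Choose a positive definite inner product $(\cdot,\cdot)_0$ invariant under it, and write $\langle x,y\rangle=(Hx,y)_0$. The operator $H$ is invertible and symmetric for $(\cdot,\cdot)_0$.

From $\langle J_ix,J_iy\rangle=\varepsilon_i\langle x,y\rangle$ we get $HJ_i=\varepsilon_iJ_iH$. Therefore $|H|=(H^2)^{1/2}$ commutes with every $J_i$. Put
$$(x,y)=(|H|x,y)_0,\qquad \eta=|H|^{-1}H,\qquad S_i=\eta J_i.$$
Then (2) holds. For $(\cdot,\cdot)$, the $J_i$ are orthogonal and $\eta$ is a symmetric involution, so $\eta$ and the $S_i$ are orthogonal. Finally, $\eta J_i=\varepsilon_iJ_i\eta$. This gives (4) and $S_iS_j=\varepsilon_iJ_iJ_j$ for all $i,j$, and the latter gives (3). ∎

By (3), distinct $S_i$ and $S_j$ anticommute if $i,j$ lie in the same block, $P$ or $Q$, and commute otherwise. **These relations are unchanged when $P$ and $Q$ are exchanged.** This symmetry produces all the isomorphisms between signatures $(r,s)$ and $(s,r)$.

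Define $S_I$ in the same way as $J_I$.

**Lemma 5 (traces).** *Let $I\neq\emptyset$. Then $\operatorname{tr}S_I=\sigma(U,e)$ if $I=P$, and $\operatorname{tr}S_I=0$ otherwise.*

*Proof.* An operator that anticommutes with an invertible operator has trace zero. By (3) and (4), $S_I$ anticommutes

- with $\eta$, if $|I\cap Q|$ is odd;
- with $S_j$ for $j\in I\cap D$, if $D$ is a block and $|I\cap D|$ is even and positive;
- with $S_j$ for $j\in P\setminus I$, if $|I\cap P|$ is odd.

This leaves only $I=P$ with $r$ odd. In that case $S_P=\eta J_P$, so $(S_Px,y)=\langle J_Px,y\rangle$.

If $r\equiv1\pmod4$, this form is skew, and the trace is zero. If $r\equiv3\pmod4$, then $S_P$ is symmetric and orthogonal. Its eigenvalues are then $\pm1$, so its trace is the signature of the form. ∎

### Proof of (a)

The centre of $\mathcal N_{r,s}(U)$ is $Z$, because $J_1$ is invertible. So every isomorphism has the stated triangular form. Such a map preserves brackets exactly when $[Ax,Ay]=C[x,y]$. Pairing this equation with $w\in Z'$ shows that it is equivalent to (1).

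Let $N=\dim U$. Since $(\det J_z)^2=|q(z)|^N$, taking determinants in (1) gives
$$|q(C^*w)|=\mu\,|q'(w)|,\qquad \mu=|\det AA^*|^{2/N}.$$
Thus the polynomials $q\circ C^*-\mu q'$ and $q\circ C^*+\mu q'$ have product zero. One of them vanishes, so $CC^*=\pm\mu\,\mathrm{Id}$. A dilation multiplies $\mu$ by $t^4$, so we can arrange $\mu=1$.

### Necessity in (b) and (c)

Clearly $\dim U=\dim U'$. Normalize the isomorphism as in (a), choose an orthonormal basis $e'$ of $Z'$, and put $e_i=C^*e_i'$. Then $e$ is orthonormal, $\varepsilon_i=\lambda\varepsilon_i'$, and $J_i=A^*J_i'A$.

Let $I=\{i_1<\dots<i_k\}$ with $k$ odd. In the alternating product $J_{i_1}J_{i_2}^{-1}J_{i_3}\cdots J_{i_k}$, the inner factors $A$ and $A^*$ cancel. Since $J_i^{-1}=\pm J_i$, and likewise for $J_i'$, we obtain
$$J_I=\pm A^*J_I'A.\tag{5}$$
Hence $|\operatorname{sig}J_I|=|\operatorname{sig}J_I'|$ whenever $|I|\equiv3\pmod4$.

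If $\lambda=1$, then $P=P'$ and $Q=Q'$. So $(r',s')=(r,s)$ and $\tau(U)=\tau(U')$.

If $\lambda=-1$, then $P=Q'$ and $Q=P'$. So $(r',s')=(s,r)$, and the second assertion of Lemma 3 gives $\tau(U)=\tau(U')=0$.

### Sufficiency in (b) and (c)

Put $\lambda=1$ in case (b) and $\lambda=-1$ in case (c). Choose orthonormal bases $e,e'$ with $\varepsilon_i=\lambda\varepsilon_i'$. Negating one positive basis vector negates $\sigma$, so we may assume $\sigma(U,e)=\sigma(U',e')$.

Apply Lemma 4 to both modules. Since $\varepsilon_i\varepsilon_j=\varepsilon_i'\varepsilon_j'$, the families $(S_i)$ and $(S_i')$ satisfy the same relations (3). Hence the pairs $(S_i,S_i')$ generate a finite subgroup $G$ of $GL(U)\times GL(U')$, whose elements have the form $\pm(S_I,S_I')$.

By the hypotheses and Lemma 5, $\operatorname{tr}S_I=\operatorname{tr}S_I'$ for every $I$, including $I=\emptyset$. The orthogonal representations of $G$ on $U$ and $U'$ therefore have the same character. Let $A_0\colon U\to U'$ be an invertible intertwiner. Its Euclidean adjoint $A_0^t$ is also an intertwiner, so
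$$A=A_0(A_0^tA_0)^{-1/2}$$
is a Euclidean isometry with $AS_i=S_i'A$. By (2),
$$\langle J_i'Ax,Ay\rangle=(S_i'Ax,Ay)=(S_ix,y)=\langle J_ix,y\rangle .$$
Define $C$ by $C^*e_i'=e_i$. Then (1) holds and $CC^*=\lambda\,\mathrm{Id}$. This proves Theorem 1. ∎

## 3. Minimal modules

It remains to compute the dimension and the invariant $\tau$ of a minimal module.

Let $\mathrm{Cl}_{a,b}$ be the real algebra on $a+b$ anticommuting generators, $a$ of square $-1$ and $b$ of square $+1$. We use the following standard facts [11, Ch. I, §4]; see also [9]. First,
$$\mathrm{Cl}_{0,1}\cong\mathbb R\oplus\mathbb R,\qquad \mathrm{Cl}_{s,1}\cong M_2(\mathrm{Cl}_{s-1,0})\quad(s\ge1).$$
Second, $\mathrm{Cl}_{a,0}$ is a sum of one or two copies of a matrix algebra over $K_a\in\{\mathbb R,\mathbb C,\mathbb H\}$. The real dimension $m_a$ of its simple modules and the number $k_a=\dim_{\mathbb R}K_a$ are as follows, with $m_{a+8}=16m_a$ and $k_{a+8}=k_a$.

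| $a$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $m_a$ | 1 | 2 | 4 | 4 | 8 | 8 | 8 | 8 |
| $k_a$ | 1 | 2 | 4 | 4 | 4 | 2 | 1 | 1 |

**Proposition 6.** *Every admissible module is an orthogonal sum of minimal ones, and*
$$d(r,0)=m_r,\qquad d(r,s)=\frac{2\,m_r\,m_{s-1}}{\min(k_r,k_{s-1})}\quad(s\ge1).\tag{6}$$
*A minimal module $V$ has $\tau(V)=d(r,s)$ if $r\equiv3\pmod4$, and $\tau(V)=0$ otherwise.*

*Proof.* Relations (3) and (4) define the ordinary tensor product
$$\mathcal A=\mathrm{Cl}_{r,0}\otimes\mathrm{Cl}_{s,1}.$$
The first factor is generated by the $S_i$ with $i\in P$, and the second by $\eta$ and the $S_i$ with $i\in Q$. By Lemma 4, every admissible module is an $\mathcal A$-module.

Conversely, take a nonzero finite-dimensional $\mathcal A$-module. Choose a Euclidean inner product invariant under the finite group generated by $\eta$ and the $S_i$. Then $\eta$ is symmetric and the $S_i$ are skew. Put $\langle x,y\rangle=(\eta x,y)$ and $J_i=\eta S_i$. The forms $\langle J_ix,y\rangle=(S_ix,y)$ are skew. The identity $J_iJ_j=\varepsilon_iS_iS_j$ shows that the $J_i$ anticommute and that $J_i^2=-\varepsilon_i$. So the module is admissible.

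The generators act orthogonally, so an admissible module is a Euclidean orthogonal sum of simple $\mathcal A$-modules. These summands are $\eta$-stable. They are therefore nondegenerate and mutually orthogonal for $\langle\cdot,\cdot\rangle$ as well. To prove the first assertion and (6), it now suffices to show that every simple $\mathcal A$-module has the dimension given in (6).

We have
$$\mathbb R\otimes K=K,\quad \mathbb C\otimes\mathbb C\cong\mathbb C\oplus\mathbb C,\quad \mathbb C\otimes\mathbb H\cong M_2(\mathbb C),\quad \mathbb H\otimes\mathbb H\cong M_4(\mathbb R).$$
Thus every simple $K_a\otimes K_b$-module has real dimension $\max(k_a,k_b)$. Every simple $\mathrm{Cl}_{a,0}\otimes\mathrm{Cl}_{b,0}$-module therefore has dimension
$$\frac{m_a}{k_a}\cdot\frac{m_b}{k_b}\cdot\max(k_a,k_b)=\frac{m_am_b}{\min(k_a,k_b)}.$$
With the description of $\mathrm{Cl}_{s,1}$ above, this gives (6).

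Finally, let $r\equiv3\pmod4$. Then $S_P$ is a central involution of $\mathcal A$, so it acts as $\pm1$ on the simple module $V$. Lemma 5 gives $\sigma(V,e)=\pm\dim V$. For other $r$, $\tau(V)=0$ by definition. ∎

Formula (6) gives $d(r+8,s)=d(r,s+8)=16\,d(r,s)$ and the following values, which agree with those in [6]. We set $d(0,0)=1$.

| $s\backslash r$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| **0** | 1 | 2 | 4 | 4 | 8 | 8 | 8 | 8 |
| **1** | 2 | 4 | 8 | 8 | 16 | 16 | 16 | 16 |
| **2** | 4 | 4 | 8 | 8 | 16 | 16 | 32 | 32 |
| **3** | 8 | 8 | 8 | 8 | 16 | 32 | 64 | 64 |
| **4** | 8 | 8 | 8 | 8 | 16 | 32 | 64 | 64 |
| **5** | 16 | 16 | 16 | 16 | 32 | 64 | 128 | 128 |
| **6** | 16 | 16 | 32 | 32 | 64 | 64 | 128 | 128 |
| **7** | 16 | 32 | 64 | 64 | 128 | 128 | 128 | 128 |

### Proof of Theorem 2

**(a)** By Proposition 6, all minimal modules have the same dimension and the same $\tau$. Apply Theorem 1(b).

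**(b)** The criterion is Theorem 1(c) combined with Proposition 6. The ratio $d(s,r)/d(r,s)$ depends only on $r$ and $s$ modulo $8$, and comparing the table with its transpose gives the explicit list. By Theorem 1, an isomorphism between algebras of different signatures has sign $-1$ and exchanges $r$ and $s$.

**(c)** The table shows that $d(s,r)/d(r,s)\in\{\frac12,1,2\}$. It also shows that $d(s,r)\le d(r,s)$ when $s\equiv3\pmod4$. So the hypothesis forces $d(s,r)=2d(r,s)$ and $s\not\equiv3\pmod4$. In particular, minimal modules over $\mathbb R^{s,r}$ have $\tau=0$.

Since $r\ne s$, Theorem 1 says that the required isomorphism exists exactly when
$$\sigma(V_1,e)+\sigma(V_2,e)=0.$$
If $r\not\equiv3\pmod4$, both terms vanish. Otherwise each is $\pm d(r,s)$, and negating the form on $V_2$ negates the second term.

**(d)** The table has the block form $\left(\begin{smallmatrix}X&Y\\Y&16X\end{smallmatrix}\right)$ with $4\times4$ blocks, so $d(r+4,s+4)=16\,d(r,s)$ as well. Each of the three shifts thus multiplies both $d(r,s)$ and $d(s,r)$ by $16$, and preserves $r$ and $s$ modulo $4$. ∎

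The enumeration for arbitrary modules, which is the subject of [7], also follows.

**Corollary 7.** *The dimensions of admissible modules over $\mathbb R^{r,s}$ are the numbers $p\,d(r,s)$ with $p\ge1$. Up to isomorphism, the modules of dimension $p\,d(r,s)$ give exactly one Lie algebra if $r\not\equiv3\pmod4$, and exactly $\lfloor p/2\rfloor+1$ if $r\equiv3\pmod4$.*

*Proof.* By Proposition 6, such a module $U$ is an orthogonal sum of $p$ minimal ones. If $r\not\equiv3\pmod4$, then $\tau(U)=0$. Otherwise let $p_\pm$ be the number of summands with $\sigma=\pm d(r,s)$, so that $\tau(U)=|p_+-p_-|\,d(r,s)$. Every splitting $p=p_++p_-$ occurs, because the form on any summand can be negated. Apply Theorem 1. ∎

### Correspondence with the statements of [6]

The numbering below is that of the December 2015 arXiv version.

| Statement in [6] | Here |
|---|---|
| Theorem 2: possible signatures and form of an isomorphism | Theorem 1 |
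| Theorems 4–10 and their corollaries: isomorphic pairs, non-isomorphic pairs, automorphisms with $CC^*=-\mathrm{Id}$, periodicity | Theorem 2(b), (d) |
| Theorems 11–12: doubled modules | Theorem 2(c), (d) |
| Proposition 3 and Theorem 13: independence of the scalar product and of the minimal module | Theorem 2(a) |

Theorem 2(c) also specifies the relative sign of the forms on the two summands, which is left implicit in [6, Theorem 11].
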